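\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\PP}{\mathsf{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lossless Expanders Suffice for the Coboundary\\
Expansion of Random Product Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Product expansion is the form of coboundary expansion required of the local
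codes in recent constructions of quantum LDPC codes and locally testable codes.
Kalachev and Panteleev proved that any fixed number of random codes over a large
enough field of characteristic two are product-expanding. Their proof rests on
the construction of good locally testable codes. We give a short, self-contained
proof of their theorem, valid in every characteristic. It uses only linear
algebra, the expansion of a random bipartite graph, and the Schwartz--Zippel
lemma. The main step builds an expanding collection by adding codes from lossless
expanders one at a time, and so confirms their suggestion that such codes can
take the place of locally testable ones.
\end{abstract}

\section{Introduction}

Good locally testable codes (LTCs) and good quantum LDPC codes can be built by
placing small product codes on an expanding complex~\cite{DELLM,PK22}. The
analysis needs the small codes to be \emph{product-expanding}: a low-weight sum
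of codewords lying on the axis-parallel lines of a grid can always be rewritten
using few lines. This is a coboundary expansion property of the product
code~\cite{KP22}, and for two random codes it was established
in~\cite{KP22,DHLV}. Quantum LTCs call for more than two codes, together with
their duals~\cite{DLV}, and there the property is strictly stronger than robust
testability~\cite{Kalachev}.

Kalachev and Panteleev~\cite{KP25} proved product expansion for any fixed number
of random codes over a large field of characteristic~$2$. They first produce one
expanding collection, a \emph{witness}, and then pass to random codes by the
Schwartz--Zippel lemma. The difficulty lies in the witness. They start from the
good LTCs of~\cite{DELLM}, adapt their lengths, prove that products of LTCs
expand, and adapt the dimensions by a lemma on subcodes.

Other routes have appeared since. Chattopadhyay, Ringach, and Spooner~\cite{CRS}
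avoid LTCs by working with real Rademacher matrices, which they analyze by the
trace method and the enumeration of weak Wigner words. Their proof needs the
characteristic to grow with the length, so it does not recover the theorem
of~\cite{KP25}. Gay and Jeronimo~\cite{GJ} and Chen, Huang, Liu, and
Tang~\cite{CHLT} prove product expansion for Reed--Solomon codes on special
evaluation sets. The argument of~\cite{GJ} goes through intersection estimates
for curves and regularity bounds for unions of flats. See also~\cite{LLL} for
punctured Reed--Solomon codes and~\cite{DH} for three algebraic-geometry codes.
These algebraic results supply structure that random codes lack, and our proof
does not replace them.

In this paper, we show that codes of random sparse bipartite graphs already form
a witness, over every finite field and for all lengths and dimensions. This gives
the theorem of~\cite{KP25} in full, with no LTCs, no spectral estimates, no
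algebraic geometry, and no separate adaptation of lengths or rates. Replacing
LTCs by codes from lossless expanders was proposed and left open
in~\cite[Section~III-C]{KP25}.

Several ingredients are borrowed, although we prove all of them except the
Schwartz--Zippel lemma. Closed sets, inner-generated sets, and the bound on the
size of a closure come from~\cite{KP25}. So does the passage to random codes,
which in turn follows~\cite{Gopalan}. Expander codes and the unique-neighbor
argument are due to Sipser and Spielman~\cite{SS}. For two codes, Dinur, Sudan,
and Wigderson~\cite{DSW} and Ben-Sasson and Viderman~\cite{BV} showed that the
product of an expander code with any code of linear distance is robustly
testable, by using a sparse check to express one row through a few others. Our
contribution is a way to run this idea in any dimension. We attach a least closed
support to every syndrome (Lemma~\ref{lemma:support}), and then examine a random
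check at the point that lies in the most supports (Lemma~\ref{lemma:step}).

\section{Definitions and Main Results}

Let $\F=\F_q$ be a finite field of any characteristic. All codes are linear. We
write $|c|$ for the Hamming weight of a word~$c$, and $\F^S$ for the space of
words on the grid $[n]^D$ whose support lies in $S\subseteq[n]^D$. A \emph{line
in direction}~$i$ is a subset of the grid obtained by fixing all coordinates but
the $i$-th.

Fix codes $\cC_1,\dots,\cC_D\subseteq\F^n$. For a line $\ell$ in direction~$i$,
let $\cC_\ell\subseteq\F^\ell$ be the copy of $\cC_i$ placed on~$\ell$. Let
$\cC^{(i)}$ be the sum of the codes $\cC_\ell$ over all lines in direction~$i$,
and put
\[
  \cC_1\boxplus\dots\boxplus\cC_D:=\cC^{(1)}+\dots+\cC^{(D)}.
\]
The dual of this code is $\cC_1^\perp\otimes\dots\otimes\cC_D^\perp$, so
\begin{equation}\label{eq:dim}
  \dim(\cC_1\boxplus\dots\boxplus\cC_D)=n^D-\prod_{i\in[D]}(n-\dim\cC_i).
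\end{equation}
To start an induction we also allow $D=0$. Then the grid is a single point, there
are no lines, and the sum is the zero code.

For a word $a$, let $|a|_i$ be the number of lines in direction~$i$ on which $a$
is not identically zero.

\begin{definition}[product expansion~\cite{KP22}]
A collection $(\cC_1,\dots,\cC_D)$ is \emph{$\rho$-product-expanding} if each
$c\in\cC_1\boxplus\dots\boxplus\cC_D$ has a decomposition $c=a_1+\dots+a_D$ with
$a_i\in\cC^{(i)}$ and
\[
  \rho\, n\sum_{i\in[D]}|a_i|_i\le|c|.
\]
\end{definition}

Let $\Gr_q(n,k)$ be the set of $k$-dimensional subspaces of $\F_q^n$.

\begin{theorem}\label{th:main}
Let $D\ge1$ and $R_1,\dots,R_D\in(0,1)$. There is $\rho>0$ with the following
property. For every $n\ge1$, every prime power $q$, and all integers
$0\le k_i\le R_in$, a uniformly random collection
\[
  (\cC_1,\dots,\cC_D)\in\Gr_q(n,k_1)\times\dots\times\Gr_q(n,k_D)
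\]
is $\rho$-product-expanding with probability at least $1-n^D2^{n^D}/q$.
\end{theorem}

For $q=2^t$ the bound is $1-n^D2^{n^D-t}$, so this contains
\cite[Theorem~2]{KP25}, where the bound is $1-n^D2^{n^D-t+1}$. Since the dual of
a uniformly random code is uniformly random, a union bound gives the two-sided
form used in applications.

\begin{corollary}
For $D\ge1$ and $R\in(1/2,1)$ there is $\rho>0$ such that, whenever
$(1-R)n\le k_i\le Rn$ and $q>n^D2^{n^D+1}$, there are codes
$\cC_i\in\Gr_q(n,k_i)$ for which both $(\cC_1,\dots,\cC_D)$ and
$(\cC_1^\perp,\dots,\cC_D^\perp)$ are $\rho$-product-expanding.
\end{corollary}

\section{Proof of the Main Result}

\subsection{Expander Codes}

We write $N(\cdot)$ for the set of neighbors of a vertex or of a set of vertices.
For $\alpha,\eta\in(0,1]$, an \emph{$(\alpha,\eta)$-expander} is a bipartite
multigraph with left side $[n]$ and a common left degree $d\ge1$ such that
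\[
  |N(X)|\ge(1-\eta)d|X|\quad\text{for all }X\subseteq[n],\ |X|\le\alpha n.
\]
A code in $\F^n$ is an \emph{$(\alpha,\eta)$-expander code} if, for some such
graph, all its codewords $c$ satisfy $\sum_{j\in N(w)}c_j=0$ for every right
vertex~$w$. The code may satisfy other checks as well.

Call an edge leaving $X$ \emph{shared in $X$} if another edge leaving $X$ has the
same right endpoint. If there are $s$ shared edges, then
$|N(X)|\le d|X|-s/2$. Hence
\begin{equation}\label{eq:shared}
  s\le2\eta d|X|\qquad\text{whenever }|X|\le\alpha n.
\end{equation}
This is the only property of the graph that we use. The next lemma is the
standard union bound for a random graph, which we include in the Appendix.

\begin{lemma}\label{lemma:expander}
Let $\beta,\eta\in(0,1]$ and $\alpha:=\beta^2(\eta/6)^4$. For every $n\ge1$ and
every integer $0\le k\le(1-\beta)n$, there is an $(\alpha,\eta)$-expander code in
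$\F^n$ of dimension exactly~$k$.
\end{lemma}

\subsection{Closed and Inner-generated Sets}

Both of the following notions are from~\cite{KP25}.

\begin{definition}[closed sets]
Let $\eps\in(0,1]$. A set $M\subseteq[n]^D$ is \emph{$\eps$-closed} if every line
not contained in $M$ has fewer than $\eps n$ points in~$M$.
\end{definition}

\begin{definition}[inner-generated sets]
A set $M\subseteq[n]^D$ is \emph{inner-generated} for
$\cC=\cC_1\boxplus\dots\boxplus\cC_D$ if
\[
  \cC\cap\F^M=\sum_{\ell\subseteq M}\cC_\ell,
\]
where $\ell$ ranges over the lines contained in~$M$.
\end{definition}

An $\eps$-closed set is also $\eps'$-closed for $\eps'\ge\eps$. The whole grid is
$\eps$-closed, and so is any intersection of $\eps$-closed sets. Thus each set
$T$ lies in a least $\eps$-closed set, its \emph{closure} $[T]_\eps$.

Unions lose a factor of two. If $S$ and $S'$ are $\eps/2$-closed, then a line
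contained in neither has fewer than $\eps n\le n$ points in $S\cup S'$. Therefore
$S\cup S'$ is $\eps$-closed, and every line contained in $S\cup S'$ is contained
in $S$ or in~$S'$.

\subsection{Proof Outline of Theorem~\ref{th:main}}

It is enough to show that all $\eps$-closed sets are inner-generated for some
constant $\eps$ (Corollary~\ref{cor:expansion}). This is a condition on ranks of
matrices, so it passes from one witness to random codes
(Lemma~\ref{lemma:random}).

We build the witness one direction at a time (Lemma~\ref{lemma:step}). Take a
codeword supported on a closed set, cut it into slices across the new direction,
and reduce each slice modulo the sum of the old codes. The resulting syndromes
satisfy the checks of the new code. If they were ordinary words, we could apply
the minimum distance of the new code at each point separately. They are only
cosets, but by induction each has a least closed support. A check places the
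support of one syndrome inside the closure of the supports of the other syndromes
in that check. Taking a closure multiplies the probability of covering a point by
at most a constant (Lemma~\ref{lemma:closure}), and a good enough expander
absorbs this constant.

\subsection{Closures and Closed Supports}

Put $K(\eps,D):=(1+2^D/\eps)^D$. Part~(a) below and its proof are
from~\cite[Lemma~18]{KP25}. We observe that the same proof gives the pointwise
statement~(b).

\begin{lemma}\label{lemma:closure}
Let $\eps\in(0,1]$ and $K:=K(\eps,D)$.
\begin{itemize}
\item[(a)] For every $T\subseteq[n]^D$ we have $|[T]_\eps|\le K|T|$.
\item[(b)] If $T\subseteq[n]^D$ is a random set with $\PP(z\in T)\le p$ for all
points $z$, then $\PP(x\in[T]_\eps)\le Kp$ for all points~$x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta:=\eps/2^D$. For $I\subseteq[D]$, the \emph{flat} $P_I(x)$ consists of
the $n^{|I|}$ points that agree with $x$ in the coordinates outside~$I$. Call it
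\emph{heavy} if it contains at least $(\theta n)^{|I|}$ points of~$T$. Let $T^*$
be the union of all heavy flats. Taking $I=\varnothing$ shows that
$T\subseteq T^*$.

We check that $T^*$ is $\eps$-closed. Let $\ell\not\subseteq T^*$ be a line in
direction~$i$. No flat containing $\ell$ is heavy, so each $x\in\ell\cap T^*$
lies in a heavy flat $P_I(x)$ with $i\notin I$. For a fixed such $I$, the flats
$P_I(x)$ with $x\in\ell$ partition a flat containing $\ell$, which has fewer than
$(\theta n)^{|I|+1}$ points of~$T$. So fewer than $\theta n$ of them are heavy.
Summing over $I$ gives $|\ell\cap T^*|<2^D\theta n=\eps n$.

Thus $[T]_\eps\subseteq T^*$, and for every point $x$,
\[
  \mathbf{1}\bigl[x\in[T]_\eps\bigr]\le
  \sum_{I\subseteq[D]}\theta^{-|I|}\,\frac{|T\cap P_I(x)|}{n^{|I|}}.
\]
Since $\sum_I\theta^{-|I|}=K$, summing over $x$ gives (a), and taking
expectations gives~(b).
\end{proof}

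\begin{corollary}[{\cite[Lemma~19]{KP25}}]\label{cor:expansion}
Let $D\ge1$. If all $\eps$-closed sets are inner-generated for
$\cC_1\boxplus\dots\boxplus\cC_D$, then $(\cC_1,\dots,\cC_D)$ is
$\rho$-product-expanding with $\rho=1/(D\,K(\eps,D))$.
\end{corollary}

\begin{proof}
A codeword $c$ is a sum of codewords on the lines contained in
$M:=[\supp c]_\eps$. Parallel lines are disjoint, so each direction contributes
at most $|M|/n\le K(\eps,D)|c|/n$ lines.
\end{proof}

The next lemma gives a meaning to the support of a coset.

\begin{lemma}\label{lemma:support}
Suppose that all $\eps$-closed sets are inner-generated for
$\cC=\cC_1\boxplus\dots\boxplus\cC_D$, and let
$\pi\colon\F^{[n]^D}\to\F^{[n]^D}/\cC$ be the quotient map. For every coset $y$,
among the $\eps/2$-closed sets $S$ with $y\in\pi(\F^S)$ there is one, denoted
$S(y)$, that is contained in all the others.
\end{lemma}

\begin{proof}
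The whole grid is such a set, so it suffices to show that the intersection of two
such sets $S,S'$ is another. Write $y=\pi(u)=\pi(u')$ with $u\in\F^S$ and
$u'\in\F^{S'}$. Then $u-u'\in\cC$ is supported on the $\eps$-closed set
$S\cup S'$, so it is a sum of codewords on lines contained in $S\cup S'$. Each of
these lines lies in $S$ or in $S'$. Hence $u-u'=v+v'$ with $v\in\cC\cap\F^S$ and
$v'\in\cC\cap\F^{S'}$. The word $u-v=u'+v'$ is supported on $S\cap S'$, and its
image under $\pi$ is~$y$.
\end{proof}

\subsection{Products of Expander Codes are Expanding}

We now come to the main step. The codes $\cC_1,\dots,\cC_D$ in it are arbitrary,
and only the new code needs sparse checks.

\begin{lemma}\label{lemma:step}
Let $D\ge0$ and $\eps\in(0,1]$, and suppose that all $\eps$-closed subsets of
$[n]^D$ are inner-generated for $\cC=\cC_1\boxplus\dots\boxplus\cC_D$. Let
$\cC_{D+1}\subseteq\F^n$ be an $(\alpha,\eta)$-expander code with
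\[
  4\eta\,K(\eps/4,D)<1,
\]
and put $\delta:=\min(\eps/4,\alpha/2)$. Then all $\delta$-closed subsets of
$[n]^{D+1}$ are inner-generated for $\cC_1\boxplus\dots\boxplus\cC_{D+1}$.
\end{lemma}

\begin{proof}
Let $M\subseteq[n]^D\times[n]$ be $\delta$-closed, and let
$c\in\cC_1\boxplus\dots\boxplus\cC_{D+1}$ be supported on~$M$. For $j\in[n]$
define
\[
  M_j:=\{z\mid(z,j)\in M\},\qquad c_j(z):=c(z,j).
\]
The sets $M_j$ are $\delta$-closed, and so is $B:=\bigcap_jM_j$. Note that
$z\in B$ exactly when the line $\{z\}\times[n]$ is contained in~$M$.

\textbf{Step 1: Syndromes of the slices.}
With $\pi$ and $S(\cdot)$ as in Lemma~\ref{lemma:support}, put $y_j:=\pi(c_j)$
and $S_j:=S(y_j)$. The word $c$ is the sum of a word in $\cC^{(D+1)}$ and a word
whose slices all lie in $\cC=\ker\pi$. Therefore
\begin{equation}\label{eq:checks}
  \sum_{j\in[n]}h_jy_j=0\qquad\text{for all }h\in\cC_{D+1}^\perp.
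\end{equation}
Since $M_j$ is $\eps/2$-closed and contains $\supp c_j$, we have
$S_j\subseteq M_j$. For $z\in[n]^D\setminus B$ let
\[
  J_z:=\{j\in[n]\mid z\in S_j\}.
\]
The line $\{z\}\times[n]$ is not contained in $M$, so
$|J_z|<\delta n\le\alpha n/2$.

\textbf{Step 2: Every $S_j$ is contained in $B$.}
Suppose not. Choose $x\notin B$ with $|J_x|$ as large as possible; then
$J_x\ne\varnothing$. In the expander, pick one of the $d|J_x|$ edges leaving
$J_x$ uniformly at random. Let $j\in J_x$ and $w$ be its left and right
endpoints, and consider the random set
\[
  T:=\bigcup_{j'\in N(w)\setminus\{j\}}(S_{j'}\setminus B).
\]
Applying \eqref{eq:checks} to the check at $w$ gives
\[
  y_j=-\sum_{j'\in N(w)\setminus\{j\}}y_{j'}\in\pi(\F^{B\cup T}).
\]
The set $B\cup[T]_{\eps/4}$ is a union of two $\eps/4$-closed sets, so it is
$\eps/2$-closed. It contains $B\cup T$, and hence it contains $S_j$, by the
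minimality of~$S_j$. As $x\in S_j\setminus B$, we obtain
\begin{equation}\label{eq:always}
  \PP\bigl(x\in[T]_{\eps/4}\bigr)=1.
\end{equation}

On the other hand, $T$ rarely contains any given point~$z$. If $z\in B$, it never
does. If $z\notin B$, put $X:=J_x\cup J_z$. By the choice of $x$ we have
$|X|\le2|J_x|\le\alpha n$. When $z\in T$, the vertex $w$ has a neighbor
$j'\ne j$ in $J_z$, so the chosen edge is shared in~$X$. By~\eqref{eq:shared},
\[
  \PP(z\in T)\le\frac{2\eta d|X|}{d|J_x|}\le4\eta.
\]
Lemma~\ref{lemma:closure}(b) now bounds the probability in \eqref{eq:always} by
$4\eta K(\eps/4,D)<1$, a contradiction.

\textbf{Step 3: Decomposition into lines.}
By Step~2, every $y_j$ lies in $\pi(\F^B)$. Fix a linear map
$\phi\colon\pi(\F^B)\to\F^B$ such that $\pi\circ\phi$ is the identity, and let
$b$ be the word with slices $b_j:=\phi(y_j)$. Applying $\phi$ to
\eqref{eq:checks} shows that $(b_j(z))_{j\in[n]}\in\cC_{D+1}$ for every~$z$. So
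$b$ is a sum of codewords on the lines $\{z\}\times[n]$ with $z\in B$, which are
contained in~$M$.

Finally, each slice $c_j-b_j$ lies in $\ker\pi=\cC$ and is supported on the
$\eps$-closed set~$M_j$. By hypothesis, it is a sum of codewords on lines
contained in~$M_j$. Thus $c-b$, and with it $c$, is a sum of codewords on lines
contained in~$M$.
\end{proof}

Iterating this step produces the witness.

\begin{lemma}\label{lemma:witness}
For $D\ge0$ and $\beta\in(0,1)$ there is $\eps_D\in(0,1]$ with the following
property. For all $n$, $q$, and integers $0\le k_i\le(1-\beta)n$, there are
expander codes $\cC_i\in\Gr_q(n,k_i)$, $i\in[D]$, such that all $\eps_D$-closed
sets are inner-generated for $\cC_1\boxplus\dots\boxplus\cC_D$.
\end{lemma}

\begin{proof}
For $D=0$ the sum is the zero code, and we take $\eps_0:=1$. To pass from $D$ to
$D+1$, put
\[
  \eta:=\frac{1}{5K(\eps_D/4,D)},\qquad \alpha:=\beta^2(\eta/6)^4,
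\]
and take an $(\alpha,\eta)$-expander code $\cC_{D+1}$ of dimension $k_{D+1}$ from
Lemma~\ref{lemma:expander}. Lemma~\ref{lemma:step} gives the claim with
$\eps_{D+1}:=\min(\eps_D/4,\alpha/2)$, which depends only on $D$ and~$\beta$.
\end{proof}

\subsection{Random Product Codes}

It remains to pass to random codes. The following argument is a shortened form
of~\cite[Lemma~21]{KP25}. It uses the Schwartz--Zippel
lemma~\cite{Schwartz,Zippel}: a non-zero polynomial over $\F_q$ of total degree
at most $r$ vanishes at a uniformly random point with probability at most~$r/q$.

\begin{lemma}\label{lemma:random}
Let $0\le k_1,\dots,k_D<n$, and let $\cM$ be a non-empty family of subsets of
$[n]^D$. Suppose that for some collection in $\prod_i\Gr_q(n,k_i)$ all sets in
$\cM$ are inner-generated. Then the same holds for a uniformly random collection
with probability at least $1-n^D2^{n^D}/q$.
\end{lemma}

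\begin{proof}
Given matrices $G_i\in\F^{k_i\times n}$, let $\cC_i$ be their row spaces and put
$\cC:=\cC_1\boxplus\dots\boxplus\cC_D$. Form a matrix $G$, with columns indexed
by $[n]^D$, by placing every row of $G_i$ on every line in direction~$i$, for
each~$i$. Its row space is~$\cC$.

For $M\in\cM$, let $G'_M$ consist of the rows of $G$ placed on lines contained
in~$M$, and let $G''_M$ consist of the columns of $G$ outside~$M$. The row space
of $G'_M$ is $\sum_{\ell\subseteq M}\cC_\ell$. It is a subspace of
$\cC\cap\F^M$, which has dimension $\rk G-\rk G''_M$. Together
with~\eqref{eq:dim}, this gives
\begin{equation}\label{eq:ranks}
  \rk G'_M+\rk G''_M\le\rk G\le r:=n^D-\prod_{i\in[D]}(n-k_i).
\end{equation}
The first inequality is tight exactly when $M$ is inner-generated. The second is
tight exactly when every $G_i$ has rank~$k_i$.

For generator matrices of the given collection, both are tight. So there are a
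minor of $G'_M$ and a minor of $G''_M$, with orders summing to~$r$, that do not
vanish at these matrices (a minor of order zero equals~$1$). Their product $f_M$
is a non-zero polynomial of degree at most $r\le n^D$ in the entries of
$G_1,\dots,G_D$. Wherever $f_M\ne0$, both inequalities in \eqref{eq:ranks} are
tight.

Now choose all the entries independently and uniformly. Since
$|\cM|\le2^{n^D}$, with probability at least $1-n^D2^{n^D}/q$ no $f_M$ vanishes.
This event implies that all $G_i$ have full rank, so conditioning on full rank
cannot decrease its probability. Under this conditioning, the codes $\cC_i$ are
independent and uniform in $\Gr_q(n,k_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\beta:=1-\max_iR_i$, take $\eps:=\eps_D$ from Lemma~\ref{lemma:witness}, and
let $\rho:=1/(D\,K(\eps,D))$. By Lemma~\ref{lemma:witness}, the family of all
$\eps$-closed sets satisfies the hypothesis of Lemma~\ref{lemma:random}. Hence,
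with probability at least $1-n^D2^{n^D}/q$, all these sets are inner-generated
for the random collection. In that case the collection is
$\rho$-product-expanding by Corollary~\ref{cor:expansion}.
\end{proof}

\begin{remark}
For fixed $D$, the recursion in Lemma~\ref{lemma:witness} gives a constant $\rho$
that is polynomial in $1-\max_iR_i$. The witness is itself
$\rho$-product-expanding over every finite field, including~$\F_2$, and the large
field is needed only in Lemma~\ref{lemma:random}. The duals of expander codes
contain words of low weight, however, so this does not give two-sided expansion
over small fields.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DELLM}
I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky, and S.~Mozes, ``Locally testable codes
with constant rate, distance, and locality,'' in \emph{Proc. STOC}, 2022,
pp.~357--374.

\bibitem{PK22}
P.~Panteleev and G.~Kalachev, ``Asymptotically good quantum and locally testable
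classical LDPC codes,'' in \emph{Proc. STOC}, 2022, pp.~375--388.

\bibitem{KP22}
G.~Kalachev and P.~Panteleev, ``Two-sided robustly testable codes,''
arXiv:2206.09973, 2022.

\bibitem{DHLV}
I.~Dinur, M.-H. Hsieh, T.-C. Lin, and T.~Vidick, ``Good quantum LDPC codes with
linear time decoders,'' in \emph{Proc. STOC}, 2023, pp.~905--918.

\bibitem{DLV}
I.~Dinur, T.-C. Lin, and T.~Vidick, ``Expansion of high-dimensional cubical
complexes: with application to quantum locally testable codes,'' in
\emph{Proc. FOCS}, 2024, pp.~379--385.

\bibitem{Kalachev}
G.~Kalachev, ``High-dimensional expansion of product codes is stronger than
robust and agreement testability,'' arXiv:2308.02889, 2023.

\bibitem{KP25}
G.~Kalachev and P.~Panteleev, ``Maximally extendable product codes are good
coboundary expanders,'' in \emph{Proc. FOCS}, 2025; arXiv:2501.01411.

\bibitem{CRS}
E.~Chattopadhyay, N.~Ringach, and N.~Spooner, ``Two-sided product expanding codes
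via Rademacher matrices'' (also titled ``Product expansion of random codes via
analytic techniques''), arXiv:2610.02512, 2026.

\bibitem{GJ}
W.~Gay and F.~Granha Jeronimo, ``Asymptotically good quantum locally testable
codes,'' arXiv:2609.20780, 2026.

\bibitem{CHLT}
Y.~Chen, M.~M.-Y. Huang, Y.~Liu, and E.-C. Tang, ``Cubical sheaf complexes with
constant expansion with applications to asymptotically good qLTCs,''
arXiv:2609.28028, 2026.

\bibitem{LLL}
Y.~Li, Z.~Li, and Z.-W. Liu, ``Transversal non-Clifford gates on almost-good
quantum LDPC and quantum locally testable codes,'' arXiv:2604.01874, 2026.

\bibitem{DH}
C.~Ding and M.-H. Hsieh, ``Uniform three-fold product expansion of
algebraic-geometry codes over a fixed field,'' arXiv:2611.08172, 2026.

\bibitem{Gopalan}
P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin, ``Explicit maximally
recoverable codes with locality,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
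no.~9, pp.~5245--5256, 2014.

\bibitem{SS}
M.~Sipser and D.~Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory},
vol.~42, no.~6, pp.~1710--1722, 1996.

\bibitem{DSW}
I.~Dinur, M.~Sudan, and A.~Wigderson, ``Robust local testability of tensor
products of LDPC codes,'' in \emph{Proc. APPROX-RANDOM}, 2006, pp.~304--315.

\bibitem{BV}
E.~Ben-Sasson and M.~Viderman, ``Tensor products of weakly smooth codes are
robust,'' \emph{Theory of Computing}, vol.~5, pp.~239--255, 2009.

\bibitem{Schwartz}
J.~T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial
identities,'' \emph{J. ACM}, vol.~27, no.~4, pp.~701--717, 1980.

\bibitem{Zippel}
R.~Zippel, ``Probabilistic algorithms for sparse polynomials,'' in
\emph{Proc. EUROSAM}, 1979, pp.~216--226.

\end{thebibliography}

\appendix[Expander Codes of Arbitrary Length and Dimension]

\begin{proof}[Proof of Lemma~\ref{lemma:expander}]
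Let $d:=\lceil2/\eta\rceil\le3/\eta$, and take $m:=n-k\ge\beta n$ right vertices.
Give each left vertex $d$ edges with independent, uniformly random right
endpoints.

Fix $X\subseteq[n]$ of size $s$, where $1\le s\le\alpha n$, and reveal its $ds$
edges one by one. Whatever the earlier edges are, the next edge repeats an
earlier right endpoint with probability at most $ds/m$. If
$|N(X)|<(1-\eta)ds$, then there are at least $\eta ds\ge2s$ repetitions. Using
$\binom{a}{b}\le(ea/b)^b$, the probability that this happens for some $X$ of size
$s$ is at most
\[
  \binom{n}{s}\binom{ds}{2s}\Bigl(\frac{ds}{m}\Bigr)^{2s}
  \le\Bigl(\frac{e^3d^4s}{4\beta^2n}\Bigr)^{s}
  \le\Bigl(\frac{e^3}{64}\Bigr)^{s}<3^{-s}.
\]
Here we used $d^4s/(\beta^2n)\le d^4\alpha/\beta^2\le1/16$. Since
$\sum_{s\ge1}3^{-s}<1$, some outcome is an $(\alpha,\eta)$-expander. Its $m$
checks define a code of dimension at least $n-m=k$, and any $k$-dimensional
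subspace of this code has the required properties.
\end{proof}

\end{document}
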